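# Real determinacy from strong compactness of ω₁ on the ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ZF + DC, if ω₁ is Θ-strongly compact, then some inner model containing all reals satisfies AD_ℝ + DC. No measure on countable sets of reals is needed. The same conclusion holds if ω₁ is ℝ-strongly compact and Θ is threadable. This strengthens the AD_ℝ equiconsistency theorems of Trang and Wilson and answers two of their questions.

## 1. Results

Say that ω₁ is *X-strongly compact* if there is a fine, countably complete ultrafilter on ℘_{ω₁}(X). Say that it is *<Θ-strongly compact* if it is λ-strongly compact for all uncountable λ < Θ. A cardinal is *threadable* if every coherent sequence of clubs of that length has a thread.

**Previous results.** Trang and Wilson [TW, Theorem 1.7] proved that ZF + DC + AD_ℝ is equiconsistent with ZF + DC plus any one of the following:

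- ω₁ is ℘(ℝ)-strongly compact;
- ω₁ is ℝ-strongly compact and Θ-strongly compact;
- ω₁ is ℝ-strongly compact and Θ is singular.

With DC weakened to DC_{℘(ω₁)}, the last theory is equiconsistent with ZF + AD_ℝ [TW, Theorem 1.6].

They asked whether Θ-strong compactness alone suffices (Question 7.1(2)), and whether "singular" can be weakened to "singular or threadable" (Question 7.3). I know of no earlier answer to either question. The later papers [IT] and [T21] use hypotheses implying ℝ-strong compactness. From choiceless hypotheses about ordinals, Schindler [S] obtained a Woodin cardinal, and Busche and Schindler [BS] obtained the consistency of AD.

Consider these hypotheses:

**(A)** ω₁ is <Θ-strongly compact, and Θ either is singular or carries a countably complete ultrafilter containing all its final segments.

**(B)** ω₁ is ℝ-strongly compact, and Θ is singular or threadable.

Hypothesis (A) follows from Θ-strong compactness: if Θ is regular, push the measure forward by σ ↦ sup σ.

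**Main Theorem.** Assume ZF + DC_{℘(ω₁)}, and (A) or (B). Then some inner model containing ℝ satisfies AD_ℝ. If DC holds, then some such model satisfies AD_ℝ + DC.

**Corollary.** ZF + DC + AD_ℝ is equiconsistent with ZF + DC plus any one of the following:

1. ω₁ is Θ-strongly compact;
2. ω₁ is <Θ-strongly compact and Θ is singular;
3. ω₁ is ℝ-strongly compact and Θ is singular or threadable.

Moreover, ZF + AD_ℝ is equiconsistent with ZF + DC_{℘(ω₁)} + (2).

Both questions therefore have positive answers. Some condition at Θ is necessary, since AD already makes ω₁ <Θ-strongly compact. Questions 7.1(1) and 7.2 of [TW] are not settled here.

**Method.** We use the core model induction of [TW] and supply new proofs of its two inputs.

Trang and Wilson use their measure on ℘_{ω₁}(ℝ) to build a ZFC model that is closed under a given operator and over which all reals are generic. We build such a model by extending the operator to uncountable sets (§§4–5). An ultraproduct does not do this, because a non-normal measure changes the base set. We also prove that the operators are Suslin, which keeps the next extension correct in V. In §6 we bound the envelope using only threadability.

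The use of Vopěnka's theorem goes back to [S], [BS] and [TW]. Lemma 3 adapts the covering arguments of [St] and [T16]. Lemma 4 uses ideas from Jensen's proof of global square [J].

## 2. Background and quoted results

Write κ = ω₁. HOD_q is the class of sets hereditarily definable from ordinals and q. As in [TW], fine structure and core model theory are used in their relativized forms. Numbered references to [TW] are to the arXiv version.

### Operators

A *bottom operator* is rudimentary closure, or an iteration strategy with hull condensation and a Suslin code. Premice are J-structures built relative to a bottom operator, as in [ST]. Their *bases* are transitive sets carrying a definable wellorder, except for the mice over ℝ in §6. Any real parameter of an operator is named by a constant.

A *mouse operator* F assigns to each countable base b in a cone the least sound mouse over b that projects to b and satisfies a fixed sentence φ_F. As usual, we identify F-mice with their reorganizations as mice relative to the bottom operator. Thus F^♯ and M₁^{F,♯} are again mouse operators.

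All operators considered condense finely, relativize well, and determine themselves on generic extensions. These terms have the meaning of [CMI], as used in the proof of [TW, Lemma 3.1]. The last says that set-generic extensions of an F-closed model of ZFC⁻ are F-closed and define F by a fixed formula.

Let 𝒪 be the least class that contains the bottom operators and the mouse operators with Suslin graph, and that contains F^♯ and M₁^{F,♯} whenever F ∈ 𝒪 and these are total. If κ is measurable, F^♯ is always total.

Let b be a base of any size. An *F-segment over b* is a sound premouse over b, projecting to b, all of whose countable elementary substructures collapse to initial segments of values of F. Two segments over b are comparable, as one sees by taking a countable hull of the pair. If some segment satisfies φ_F, we call it F(b). It is definable from F and b, and its elementary substructures collapse to values of F.

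### Fine structure

A *stack over b* is a union of a chain, with no last member, of sound mice over b that project to b.

**(F1) Condensation.** Suppose M is (n+1)-sound, its (n+1)-st projectum is its base, and M has a weak n-embedding into an F-segment. Then M is an F-segment. For countable structures this is the copying construction with fine condensation [ST]. The general case follows by taking countable hulls.

**(F2) Threads** ([J], [SZ], [Sc]; see [T16] for hybrid mice). A stack S over b whose height has uncountable cofinality carries a canonical coherent sequence on a club. A thread yields a sound premouse M that extends S and projects to b. This M is a direct limit, along the thread, of levels of S under weak n-embeddings.

Fact (F2) applies also to mice over ℝ. To form the club at α, take the first level N collapsing α to b, and its last reduct of height above b. Take the Σ₁-hulls of b and the standard parameter in initial segments of this reduct, and intersect them with α. Every hull contains b, so no wellorder of b is used. A top extender of N has critical point above α, so no protomice occur.

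**(F3) Lift-up** ([St], [T16]). Work in a model W of ZFC. Let S be a stack over b, and let X ≺ H_χ contain S, be countably closed, and be cofinal in S. Let π: S̄ → S be the uncollapse. Suppose N is a sound mouse extending S̄ that projects to the base, and no shorter such initial segment does. Then, for the appropriate n, Ult_n(N,π) is a sound structure extending S and projecting to b. Each of its elementary substructures that is countable *in W* has a weak n-embedding into N.

### The core model

Let F ∈ 𝒪 and 𝒩 = F^{♯♯}(c). Let Ξ be the critical point of the top measure of 𝒩, and let x be a base that is countable in 𝒩. Call a forcing *small* if it belongs to 𝒩|Ξ. The K^F existence dichotomy ([CMI]; [TW, §3]) gives one of the following.

**(K1)** 𝒩 has a version of M₁^{F,♯}(x) which, in every small extension, is Ξ-iterable by the F^♯-guided strategy.

**(K2)** K = K^F(x) exists in 𝒩|Ξ and is unchanged by small forcing. In this case:

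- K satisfies □_ρ for every K-cardinal ρ above x [SZ].
- K computes the successors of weakly compact cardinals correctly [SS].
- In every small extension, cf(η) ≥ |η| for each successor cardinal η ≥ ω₂ of K [MS].

These are first-order properties of 𝒩. They therefore hold for uncountable c whenever F^{♯♯}(c) exists.

### The Trang–Wilson induction

The induction runs under a smallness assumption whose failure already gives an inner model of AD_ℝ + DC containing ℝ. Put Ω\* = {A ⊆ ℝ : L(A,ℝ) ⊨ AD⁺}.

At a stage with strategy Σ, let Ω_Σ consist of the sets of reals that lie in some L(A,ℝ) satisfying AD⁺ + Θ = θ_Σ + MC(Σ). Section 4 of [TW] shows that these are the sets of reals of a stack sLp of Σ-mice over ℝ. The pointclass Γ = Σ²₁(Code(Σ)) is the same in Ω_Σ and in Ω\*, and its witnesses can be found in boldface Γ.

Write Env for the lightface envelope of Γ and **Env** for the boldface envelope. By [W] and [TW, §5]:

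**(E)** **Env** is determined and contains boldface Γ. It is closed under continuous preimages, Boolean operations and real quantifiers. Its Wadge order is a prewellorder of length at most Θ. Env is wellorderable and Wadge cofinal in **Env**. The relation y ∉ C_Γ(x), whose complement is in Γ, has no uniformization in **Env**.

Sections 4–6 of [TW] prove the following.

**Induction Theorem.** Assume ZF + DC_{℘(ω₁)}, that κ is measurable, and that every uncountable regular cardinal ≤ Θ is threadable. Suppose that:

- **(I)** M₁^{F,♯} is total on the cone of F, for each operator F arising in the induction;
- **(II)** at each stage Σ, ℝ maps onto Env and ω₁ is Env-strongly compact.

Then the conclusions of the Main Theorem hold.

Indeed, apart from measurability, those sections use their compactness hypotheses in three places. Lemma 3.1 there supplies (I). Lemma 5.6 extends Suslin strategies with hull condensation to trees of length less than Θ⁺, and assumes only threadability. Lemmas 5.4 and 5.5 supply a self-justifying system. That system follows from (II) by Lemma 5.3 and the last paragraph of the proof of Lemma 5.5.

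The operators in (I) belong to 𝒪. At a critical ordinal α they are J₀ and J_{n+1} = M₁^{J_n,♯}, and there are three cases for J₀ [TW, §4].

- At the end of a gap, J₀ is a strategy guided by a self-justifying system. It is a bottom operator.
- At an inadmissible α of uncountable cofinality, the graph of J₀ is Σ₁ over level α of sLp. This pointclass has the scale property.
- Otherwise J₀(b) is the least ZFC⁻ mouse closed under countably many operators whose graphs have scales at level α. A code for it is correct exactly when it meets a Π¹₁ condition and computes each step by those operators correctly. So its graph is Suslin.

The strategies Σ are themselves bottom operators, as [TW] already requires in order to apply its Lemma 5.6.

## 3. Ultrapowers and threads

From now on assume ZF + DC_{℘(ω₁)}, and (A) or (B). In either case ω₁ is <Θ-strongly compact. Fix a measure μ on κ. Then κ is measurable in HOD_q whenever q includes μ. Hence κ is inaccessible in L[Y] for every set of ordinals Y.

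**Lemma 1.** Let λ be regular and uncountable. Let U be a countably complete ultrafilter on λ containing the final segments, and let q include U. Then there is an elementary j: HOD_q → H\*, with H\* transitive, such that γ = sup j[λ] < j(λ). For every club C ⊆ γ, the set j⁻¹[C] is unbounded in λ and ω-closed.

*Proof.* Form the ultrapower using OD_q functions. Łoś's theorem holds because we can choose least witnesses. These functions are wellordered, so an illfounded ultrapower would have a descending ω-sequence, contrary to countable completeness. Also γ ≤ [id] < j(λ).

By countable completeness, j is continuous at ordinals of cofinality ω. So j⁻¹[C] is ω-closed. Interleaving ω many points of C and of j[λ] shows that it is unbounded. ∎

**Lemma 2.** If ω < cf(η) ≤ Θ, then every coherent sequence of length η has a unique thread.

*Proof.* Uniqueness holds because two threads have unboundedly many common limit points.

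Suppose first that η is regular. Either η = Θ is threadable by (B), or Lemma 1 applies to η. In the latter case put the sequence C into q, and let D = j⁻¹[lim j(C)_γ]. For α < β in D, coherence and elementarity give C_α = C_β ∩ α. So ⋃_{α∈D} C_α is a thread.

In general, take a continuous increasing cofinal f: cf(η) → η whose values are limit ordinals. For limit ξ put C′_ξ = f⁻¹[lim C_{f(ξ)}]. If this set is bounded in ξ, then ξ has cofinality ω in L[C,f]; replace the set by the least cofinal ω-sequence there. The resulting sequence is coherent, so it has a thread D. Take the union of the C_{f(ξ)} over those ξ ∈ lim D with otp(D ∩ ξ) > ω. This union threads C. ∎

## 4. Extending operators

Assume (A) in §§4–5.

**Lemma 3.** Let F be a mouse operator such that the set of codes of countable F-segments is co-Suslin. Then F(b) exists for every base b of size less than Θ.

*Proof.* Suppose F(b) does not exist, and let S be the union of the F-segments over b. No segment satisfies φ_F, so the next J-level above a segment is again a segment. Thus S is a stack, and o(S) ≤ |b|⁺ ≤ Θ.

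We claim that cf(o(S)) = ω. Otherwise Lemma 2 and (F2) give a sound M extending S and projecting to b. Each countable substructure of M lies in the range of one map of the direct limit system. By (F1), M is a segment, contrary to the definition of S.

Let s be an ω-sequence cofinal in o(S). Let T be a tree projecting to the reals that do not code F-segments. Put W = HOD_{F,b,s,T,μ}. In W, take a countably closed X ≺ H_χ of size (2^ω)^W with S, s ∈ X. Then X is cofinal in S. It is countable in V, since κ is inaccessible in W.

Let π: S̄ → S be the uncollapse, with π(b̄) = b. The levels of S̄ are proper initial segments of F(b̄), and F(b̄) ∈ W. Let N be the least initial segment of F(b̄) that extends S̄ and projects to b̄. Let M = Ult_n(N,π) as in (F3). By (F1), every elementary substructure of M that is countable in W collapses to an F-segment.

Now consider the tree of attempts to build a countable elementary substructure of M, a real coding it, and a branch of T above that real. This tree belongs to W and has no branch there. So it is wellfounded, and has no branch in V. Hence M is an F-segment extending S, a contradiction. ∎

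At size Θ the stack could have height Θ⁺, where we have no threadability. We use a different argument.

**Lemma 4.** Suppose Θ is regular, and F(b) exists for all bases of size less than Θ. Then F(b) exists for all bases of size Θ.

*Proof.* Since F relativizes well, we may enlarge b. So assume that Θ ∈ b and that a bijection Θ → b is definable over b from named constants. There is a club E of ordinals α, closed under pairing, such that the hull of α in b meets Θ in α. Let b_α be the collapse of this hull, and let M_α = F(b_α).

Say that α is *singular over* a structure if some partial function definable over it with parameters maps an ordinal δ < α cofinally into α. By elementarity, α ∈ E is not singular over b_α.

If α is singular over M_α, let N_α be the least initial segment over which it is singular. Then α is regular in N_α, so N_α projects to b_α. In this case define:

- Q_α, the last reduct of N_α of height above the base;
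- p_α, its standard parameter, so that Q_α is the Σ₁-hull of α ∪ p_α;
- t_α ⊆ α, the code of the Σ₁-theory of Q_α in parameters from α ∪ p_α;
- f_α, the part with values below α of the canonical Σ₁-Skolem function of Q_α with parameter p_α. Its arguments are coded by ordinals below α.

Apply Lemma 1 to Θ, with F and b in q. Write M\*_β, N\*_β and so on for the terms of the j-images of these sequences. By countable completeness, each countable elementary substructure of M\*_β embeds elementarily into some M_α. So M\*_β really is F(b\*_β). Note that γ = sup j[Θ] lies in j(E) and has cofinality Θ.

In each case below we find a club C ⊆ γ ∩ j(E), and put D = j⁻¹[C].

*Case 1: γ is not singular over M\*_γ.* Each Skolem function of M\*_γ, restricted to values below γ, is bounded on bounded sets. So for β in a club C, the hull of β meets γ in β. This hull collapses to M\*_β.

Hence for β < β′ in C, the theory of M\*_β in parameters below β is contained in that of M\*_{β′}. By elementarity, the same holds of M_α and M_{α′} for α < α′ in D. By soundness, these inclusions induce commuting elementary maps. Their direct limit is a structure over b, and each of its countable subsets lies in the range of one map. So the limit is F(b).

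It remains to refute the other cases. Drop the star and the subscript from N\*_γ, Q\*_γ, p\*_γ, t\*_γ and f\*_γ.

*Case 2: γ is singular over M\*_γ, and f[δ] is cofinal in γ for some δ < γ.* Let f^ζ be the part of f computed in Q|ζ. For ζ < o(Q) we have f^ζ ∈ N, so f^ζ is bounded on bounded sets.

Build continuous increasing sequences (β_i : i < Θ) and (ζ_i : i < Θ). Start with β₀ > δ and with ζ₀ above γ and p. At successor steps take least ordinals such that:

- β_{i+1} is above j(i) and above f^{ζ_i}[β_i];
- Q|ζ_i ∈ Q|ζ_{i+1};
- f^{ζ_{i+1}}[δ] has an element ≥ β_{i+1}.

At a limit i we have β_i < γ, because cf(γ) = Θ. We also have ζ_i < o(Q), because f^{ζ_i}[δ] ⊆ β_i. The two sequences are cofinal in γ and o(Q) respectively.

For limit i, the Σ₁-hull of β_i ∪ p in Q|ζ_i meets γ in β_i. For large i it contains solidity witnesses for p. By downward extension of embeddings and (F1), it then collapses to the reduct of an initial segment N̄ of M\*_{β_i}, and p collapses to the standard parameter.

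The ordinal β_i is regular in N̄. It is singular over N̄, since f^{ζ_i}[δ] is cofinal in it. Therefore N̄ = N\*_{β_i}. We have shown that, for β in a club C,

f\*_β ⊆ f and f\*_β[δ] is cofinal in β.

Choose δ₀ < Θ with δ ≤ j(δ₀). By elementarity, the functions f_α for α ∈ D form a chain, and f_α[δ₀] is cofinal in α. Their union maps δ₀ cofinally into Θ, a contradiction.

*Case 3: γ is singular over M\*_γ, and f is bounded on bounded sets.* For club many β, the Σ₁-hull of β ∪ p in Q meets γ in β and contains solidity witnesses. As before, it collapses to the reduct of an initial segment N^β of M\*_β in which β is regular. The code of this reduct is t ∩ β.

The structure N is interpretable in 𝔄 = (γ, <, pairing, t), so γ is singular over 𝔄. List the formulas ψ_i(x̄,y) with subformulas first, and let s_i be the least-witness function for ψ_i in 𝔄. Let i be least such that s_i is unbounded on the tuples from some δ < γ.

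Club many β > δ are closed under every s_k with k < i, and are limit points of s_i[δ^{<ω}]. For such β, the formula ψ_i is absolute between 𝔄↾β and 𝔄. So β is singular over 𝔄↾β, and hence over N^β. Thus, on a club C, we have N^β = N\*_β and t\*_β = t ∩ β.

By elementarity, the sets t_α for α ∈ D are the initial segments of one set u ⊆ Θ. Each α ∈ D is singular over (α, <, pairing, u ∩ α). But D is unbounded and ω-closed, so one of these structures is elementary in (Θ, <, pairing, u). This contradicts the regularity of Θ. ∎

Call F *extendible* if F(b) exists for all bases of size less than Θ, and also for those of size Θ when Θ is regular. Bottom operators are extendible by [TW, Lemma 5.6].

## 5. The successor step

Let F be extendible, and let a be a real coding its parameter. Let q include F, a and μ. If Θ is singular, let q also include a cofinal subset of Θ of smaller order type. Put

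H = HOD_q and ν = (κ⁺)^H.

Then ν ≤ ω₂ ≤ Θ. Let ν′ = ν if ν < Θ, and let ν′ = ω otherwise.

Let 𝔹 ∈ H be the Vopěnka algebra, a copy of the algebra of OD_q subsets of (ν′)^ω. Countable choice for reals gives a surjection from ℝ onto (ν′)^ω. An antichain of size Θ in H would therefore give a surjection from ℝ onto Θ. So 𝔹 is Θ-cc in H.

If Θ is regular, put λ = Θ. If Θ is singular, it is singular in H. The saturation of 𝔹 is regular in H by the Erdős–Tarski theorem, so it is less than Θ. In that case let λ < Θ be the maximum of this saturation and ν.

In both cases λ ≥ ν is regular in H, 𝔹 is λ-cc in H, and F is defined on bases of size λ.

**Lemma 5.** There is a set Z ⊆ λ in H, coding a, with the following property. Let N be the level L^F_{(λ⁺)^H}[Z] of the F-closed hierarchy over Z. Let N′ ⊆ N be a transitive model of ZFC⁻ containing Z. Then:

1. there is a poset ℙ ∈ N′ such that every y ∈ (ν′)^ω lies in N′[g] for some N′-generic g ⊆ ℙ in V;
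2. κ is weakly compact in N′, and (κ⁺)^{N′} = ν.

*Proof.* Work in H, and fix a large H_χ with a wellorder. Let Φ be the function (z,β) ↦ L^F_β[z], where z is a bounded subset of λ coding a and β < λ.

Build a continuous elementary chain (X_ξ : ξ < λ) of submodels of size less than λ. Require that X_ξ ∩ λ ∈ λ and (X_η : η ≤ ξ) ∈ X_{ξ+1}. Put into X₀ the objects a, κ, λ, Φ, 𝔹, and the map (n,ξ) ↦ ⟦y(n) = ξ⟧.

Let X be the union of the chain, so λ ⊆ X. Concatenating the least enumerations of the successive differences gives a bijection e: λ → X whose proper initial segments all lie in X. Let Z code a and {(α,β) : e(α) ∈ e(β)}. Then the transitive collapse of X belongs to N′.

*Every bounded subset of λ in N belongs to X.* Given such a set w, take in H a hull of N of size less than λ. Arrange that it contains w and Z and meets λ in an ordinal δ > sup w. By condensation, w ∈ Φ(Z ∩ δ, β) for some β < λ. This structure is an element of X of size less than λ, so it is contained in X.

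For (1), let ℙ be the collapse of 𝔹 ∩ X. Let A ∈ N′ be a maximal antichain of ℙ, viewed as a subset of 𝔹 ∩ X. By the chain condition in H, the set e⁻¹[A] is bounded in λ. So it belongs to X, and hence so does A. By elementarity, A is maximal in 𝔹.

The sets in A therefore cover (ν′)^ω, since the complement of their union is OD_q. So for each y, the conditions containing y form an N′-generic filter. The values ⟦y(n) = ξ⟧ recover y from this filter.

For (2), recall that κ is measurable in H. Any colouring [κ]² → 2 in N′ belongs to X. It thus has a homogeneous set of size κ in X, and this set belongs to N′. Similarly, each ordinal in [κ,ν) is the type of a wellorder of κ in X, and hence in N′. Finally, N′ ⊆ H. ∎

**Lemma 6.** Every F ∈ 𝒪 is extendible and has a Suslin graph.

*Proof.* We first show that an extendible mouse operator F has a Suslin graph. Take N and ℙ from Lemma 5. We claim that a real y codes a pair (b,F(b)) if and only if there are

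- a countable N̄ with an elementary embedding into N, and
- an N̄-generic g for the preimage of ℙ,

such that y ∈ N̄[g] and N̄[g] believes that y codes such a pair.

The condition is sufficient by condensation and determination on generic extensions. For necessity, make y generic over N by Lemma 5, and take a countable hull of N together with the generic filter. The condition is Suslin: search for an enumerated elementary substructure of N, a generic filter for it, and a condition in the filter forcing the statement.

Now induct on the generation of 𝒪. Bottom operators have both properties. For a mouse operator F, Lemmas 3 and 4 and the preceding argument reduce the task to showing that failure to be an F-segment is Suslin.

Suslin sets include the Π¹₁ sets. They are closed under finite unions and intersections, number quantifiers, and ∃^ℝ. So we need only consider wellfounded, sound, projecting structures M none of whose proper initial segments satisfies φ_F.

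*F has a Suslin graph.* Then M fails to be a segment exactly when there is a code for F(b) of which M is not an initial segment.

*F = J^♯.* Then M fails exactly when it, or a countable linear iterate of it by its top measure, is illfounded or computes a step of J incorrectly. This is Suslin because the graph of J is.

*F = M₁^{J,♯}.* By the previous case, J^♯ has a Suslin graph. Now M fails exactly when there is a countable J^♯-guided putative tree on M with one of two defects. Either its last model is not a J-premouse, or it has limit length and no cofinal branch with the Q-structure prescribed by J^♯. Given codes for the tree and the relevant values of J and J^♯, absence of such a branch is Π¹₁. So this condition is Suslin too. ∎

**Proposition 7.** Under (A), M₁^{F,♯}(x) exists for every F ∈ 𝒪 and every x in the cone of F.

*Proof.* By Lemma 6, F^{♯♯} is extendible. Apply Lemma 5 to F^{♯♯}, with a also coding x. Let 𝒩 = F^{♯♯}(Z), and take N′ = 𝒩|Ξ.

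Suppose (K2) holds. Since κ is weakly compact in 𝒩, we have (κ⁺)^K = ν. So H contains a □_κ-sequence of length ν.

If cf(ν) > ω in V, then Lemma 2 gives a thread. It is unique, so it belongs to H. This is impossible, since ν = (κ⁺)^H and the clubs of the sequence have order type at most κ.

Hence cf(ν) = ω in V. It follows that ν < Θ. This is immediate if Θ is regular. If Θ is singular, it follows because ν is regular in H and Θ is not. So ν′ = ν.

By Lemma 5, some small extension 𝒩[g] in V contains an ω-sequence cofinal in ν. The pair (𝒩,g) is coded by a set of ordinals, so κ is inaccessible in 𝒩[g]. In that model ν is a successor cardinal of K above ω₂, and

cf(ν) = ω < κ ≤ |ν|.

This contradicts weak covering.

So (K1) holds. Let M be the countable premouse it provides. Let 𝒯 be any countable F^♯-guided putative tree on M in V. A real coding 𝒯 lies in a small extension 𝒩[g]. Collapse a countable elementary substructure of (𝒩,g) to (𝒩̄,ḡ).

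Then 𝒩̄ is a true value of F^{♯♯}. The model 𝒩̄[ḡ] contains M and 𝒯, and computes F^♯ correctly. By (K1), it sees that the last model of 𝒯 is an F-premouse, or that 𝒯 has the required cofinal branch. So the same is true in V.

Thus M is ω₁-iterable. Since ω₁ is measurable, M is (ω₁+1)-iterable, and M = M₁^{F,♯}(x). ∎

## 6. Bounding the envelope

Assume (A) or (B), and fix a stage Σ of the induction.

**Proposition 8.** There is a surjection from ℝ onto **Env**.

*Proof.* Suppose first that ℝ maps cofinally into the Wadge length of **Env**. As in [TW, Lemma 5.5], use the wellorder of Env to choose an ℝ-indexed Wadge cofinal family. Its continuous preimages exhaust **Env**, and we are done.

Otherwise the Wadge length is Θ and Θ is regular. We derive a contradiction. Two observations will be used.

- Every subfamily of **Env** that is a surjective image of ℝ is Wadge bounded.
- **Env** contains prewellorders of every length below Θ, because the Wadge order below a set B is projective in B.

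*Step 1: **Env** is closed under recursion.* Let ≼ ∈ **Env** be a prewellorder of ℝ, with rank function |·|. Suppose U ⊆ ℝ satisfies

x ∈ U ⇔ ψ(x, U ∩ {y : y ≺ x}),

where ψ is a projective formula with finitely many predicates from **Env**. We show by induction on β that U_β = U ∩ {x : |x| < β} belongs to **Env**.

Successor steps follow from projective closure. At a limit β, the sets U_ξ for ξ < β are continuous preimages of a single B ∈ **Env**. So x ∈ U_β if and only if |x| < β and some continuous preimage of B contains x and satisfies the recursion on {y : y ≼ x}. This is projective in sets from **Env**. Hence U ∈ **Env**.

*Step 2: if A ∈ **Env**, then ℘(ℝ) ∩ L(A,ℝ) ⊆ **Env**.* Every set of reals in L(A,ℝ) lies in L_β(A,ℝ) for some β < Θ. Code the ordinals below β using a prewellorder in **Env**. The terms and sentences of the ramified language of L_β(A,ℝ) are then coded by reals.

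Truth for this language is defined by a recursion of the form in Step 1, so the truth set is in **Env**. Every set of reals in L_β(A,ℝ) is a continuous preimage of it.

*Step 3: **Env** ⊆ Ω_Σ.* Take A ∈ **Env** Wadge above Code(Σ) and a universal Γ set. Put W = L(A,ℝ). By Step 2, W satisfies AD + DC.

In W the Suslin sets are exactly the boldface Γ sets. Otherwise, by Wadge's lemma, the relation y ∉ C_Γ(x) would be Suslin in W. It would then have a uniformization in W, contrary to (E).

So W has a largest Suslin cardinal. By theorems of Steel and Woodin (see [L]), AD + DC implies that the Suslin cardinals are closed below their supremum, and that AD⁺ holds if they are closed below Θ. Hence W ⊨ AD⁺, and ℘(ℝ) ∩ W ⊆ Ω\*.

Since W contains boldface Γ, it agrees with L(Ω_Σ,ℝ) on Σ²₁(Code(Σ)) statements about reals. In particular, W satisfies MC(Σ).

Under AD⁺, the inequality θ_Σ < Θ implies that every Π²₁(Code(Σ)) set is Suslin (Martin and Woodin; see [L]). That conclusion fails in W, so W ⊨ Θ = θ_Σ. Thus A ∈ Ω_Σ.

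*Step 4.* By Step 3, the stack of those levels of sLp that project to ℝ contains **Env**. Its height is therefore Θ. By Lemma 2 its canonical coherent sequence has a thread. By (F2) there is a sound premouse over ℝ, of height at least Θ, that projects to ℝ. Its Skolem function maps ℝ onto Θ, a contradiction. ∎

## 7. Proof of the Main Theorem

Assume (A) or (B). Then κ is measurable. By Lemma 2, every uncountable regular cardinal ≤ Θ is threadable. We check the two conditions of the Induction Theorem.

Under (A), condition (I) is Proposition 7. Under (B), ω₂ is singular or threadable, so □_{ω₁} fails by [TW, Lemma 1.4]. Condition (I) is then [TW, Lemma 3.1].

For (II), Proposition 8 shows that Env is a surjective image of ℝ. It is wellorderable, so its cardinality is an ordinal below Θ. Hence ω₁ is Env-strongly compact. The Induction Theorem now applies. ∎

This gives the lower bounds in the Corollary. For the upper bounds, each listed theory follows from one of the theories in [TW, Theorems 1.6 and 1.7]. ∎
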